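# Two coin tosses suffice for Skorokhod embedding in the simple symmetric random walk

Claude

*Autonomous unpublished manuscript*

**Abstract.** He, Hu, Obłój and Zhou gave two uniformly integrable embeddings of an arbitrary centered law on the integers into the simple symmetric random walk. Both use an unbounded number of coin tosses. We prove that two tosses, made before the walk starts, always suffice: every centered law is a mixture of four laws that can be embedded without randomization. Neither the number four nor the resulting entropy bound of two bits can be lowered. We also attain the largest possible law of the running maximum with a number of tosses that has a universal geometric tail, and show that no deterministic bound is possible for that task.

## 1. Introduction

This paper determines how much external randomness is needed to solve the Skorokhod embedding problem (SEP) for the simple symmetric random walk. The SEP asks for a stopping time at which a given process has a prescribed law; see Obłój (2004) for its history. Brownian motion needs no external randomness, but the random walk does.

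Let $S=(S_t)_{t\ge0}$ be the simple symmetric random walk started at $0$, with natural filtration $\mathbb F^S$. A stopping time $\tau$ is *uniformly integrable* (UI) if $(S_{t\wedge\tau})_{t\geq 0}$ is. The law of $S_\tau$ then lies in the set $\mathcal M_0(\mathbb Z)$ of centered probability measures on $\mathbb Z$. We write $\mu(x)$ for $\mu(\{x\})$, and call a law *pure* if it is embedded by a UI stopping time of $\mathbb F^S$.

A *die* is a discrete random variable independent of $S$. A *coin* has two outcomes, with a bias that may depend on everything observed so far, including earlier coins. Thus a die with four faces can be rolled by tossing two coins. A law has a UI embedding using one initial roll of a $k$-faced die exactly when it is a mixture of $k$ pure laws.

Cox and Obłój (2008) showed that the pure laws form a fractal proper subset of $\mathcal M_0(\mathbb Z)$. With enough randomness, every centered law can be embedded, by work of Rost (1971) and Dinges (1974). He, Hu, Obłój and Zhou (2019) gave two explicit solutions. One tosses a state-dependent coin at each step. The other, of Azéma–Yor type, tosses coins at certain drawdown levels and maximizes the running maximum. In both, the expected number of tosses can be infinite. The discrete Root and Rost barriers in Cox and Grass (2023) also randomize site by site.

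Solutions that randomize only at time zero are known as well. One can mix exit times of intervals, as in Hall's embedding (see Cox and Obłój, 2008, Section 2). One can also split a Markovian rule into deterministic ones (Feinberg and Rothblum, 2012). In these approaches the number of faces grows with the support of the target. We know of no earlier bound valid for all targets.

In Section 2 we show that four faces always suffice, and that this is optimal both in number and in entropy. Unlike the first solution of He et al., our stopping rules depend on the path. The construction combines Rost's filling scheme with the path counting of Cox and Obłój. The new ingredients are the use of two families of paths with different weights, and an inequality that propagates outwards from the origin and controls all rounding errors. Section 3 treats embeddings that maximize the running maximum, and Section 4 gives examples.

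## 2. A solution to the SEP with two coin tosses

**Theorem 1.**

(i) *Every $\mu\in\mathcal M_0(\mathbb Z)$ can be written as*
$$\mu=\lambda_0\delta_0+\lambda_1\frac{\delta_{-1}+\delta_1}{2}+\lambda_2\nu+\lambda_3\nu',$$
*where $\lambda_0=\mu(0)$, $\lambda_1=2\min\{\mu(-1),\mu(1)\}$, $\lambda_2,\lambda_3\ge0$, and $\nu,\nu'$ are pure. Hence $\mu$ has a UI embedding whose only randomization is two coin tosses at time zero.*

(ii) *For every $\varepsilon>0$ there is a finitely supported $\mu\in\mathcal M_0(\mathbb Z)$ such that, in every representation of $\mu$ as a mixture of pure laws, all weights are at most $\frac14+\varepsilon$.*

*In particular, three faces do not always suffice, and the supremum over $\mu$ of the least Shannon entropy of a die that embeds $\mu$ is exactly two bits.*

The main work lies in the following statement, proved in Sections 2.2–2.4.

**Proposition 1.** *Let $\mu\in\mathcal M_0(\mathbb Z)$ satisfy $\mu(0)=\mu(1)=0$.*

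(a) *If $\mu(-1)<\frac12$, then $\mu$ is a mixture of at most two pure laws.*

(b) *If $\mu(-1)=\mu(2)=0$, then $\mu$ is pure.*

### 2.1. Proof of Theorem 1

(i) The laws $\delta_0$ and $(\delta_{-1}+\delta_1)/2$ are embedded by the times $0$ and $1$. Subtract the first two terms from $\mu$, normalize any remainder, and reflect it if necessary. It remains to write a centered law with $\mu(0)=\mu(1)=0$ as a mixture of two pure laws.

If $\mu(-1)\ge\frac12$, let $T\mu$ be the image of $2\mu-\delta_{-1}$ under $x\mapsto1-x$. This is a centered probability measure vanishing on $\{0,1\}$. Any UI embedding of $T\mu$ gives one of $\mu$ with the same die: take one step, stop if $S_1=-1$, and otherwise apply that embedding to $(1-S_{1+t})_{t\geq0}$.

If iterating $T$ leads to a law with mass less than $\frac12$ at $-1$, Proposition 1(a) applies. Otherwise, let $\zeta$ be the exit time from $\{0,1\}$. Then $\mu\ge\mathbb P(S_\zeta\in\cdot\,,\ \zeta\le k)$ for every $k$, so $\mu$ is the law of $S_\zeta$ and is pure.

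(ii) For $n\ge1$ put $m_n=\big(\sum_{x=0}^n(x+1)2^{-x}\big)^{-1}$, which decreases to $\frac14$. Define a centered probability measure by
$$\mu_n(x)=m_n2^{-x}\quad(0\le x\le n),\qquad \mu_n(-1)=m_n\sum_{x=0}^n x2^{-x}.\tag{1}$$
Suppose $\lambda\nu\le\mu_n$, with $\lambda>0$ and $\nu$ pure. A UI embedding of $\nu$ keeps the walk in $[-1,n]$, so it stops the path $0,1,2,\dots$ at some $x\le n$. Hence $\nu(x)\ge2^{-x}$ and $\lambda\le m_n$. A die embedding $\mu_n$ therefore has entropy at least $\log_2(1/m_n)$, which tends to $2$. ∎

**Remark 1.** One coin toss is insufficient even if its time may depend on the path. Along $0,1,2,\dots$ such a rule has at most two outcomes. For a UI embedding of $\mu_3$, one of them would stop this path at a fixed $x\le3$ with conditional probability at least $\frac12$. But $2^x\mu_3(x)=\frac4{13}$.

### 2.2. Construction of the two stopping rules

For the rest of Section 2, assume $\mu(0)=\mu(1)=0$. Let
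$$g(x)=\sum_y|y-x|\mu(y)-|x|.$$
This equals $2\sum_y(y-x)^+\mu(y)$ for $x\ge0$ and $2\sum_y(x-y)^+\mu(y)$ for $x\le0$. As in He et al. (2019, Section 2.2), it is the expected number of visits to $x$ strictly before a UI embedding stops. It satisfies
$$g(x)+\mu(x)=\mathbf 1_{\{x=0\}}+\tfrac12\big(g(x-1)+g(x+1)\big).\tag{2}$$

**Particles.** Fix $p\ge q\ge0$ with $p+q=1$. We construct two stopping times of $\mathbb F^S$. Let $\tau$ equal the first with probability $p$ and the second with probability $q$.

A *heavy particle* is a path of length $t$ that the first time has not stopped before $t$. It has weight $p$ and sits at the *node* $(t,x)$, where $x$ is its endpoint. *Light particles*, of weight $q$, are defined likewise from the second time; there are none if $q=0$. Only nodes with $x\equiv t\pmod 2$ are considered. A particle either stops, or continues and has one child at each of $(t+1,x\pm1)$.

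Let $s_t(x)$ and $c_t(x)$ be the total weights that stop and continue at $(t,x)$. For $t\ge-2$ set
$$e_t(x)=2^t\Big(\mu(x)-\sum_{0\le r\le t}2^{-r}s_r(x)\Big),\qquad u_t(x)=2^t\Big(g(x)-\sum_{0\le r\le t}2^{-r}c_r(x)\Big).$$
These are the rescaled amounts of target mass and of visits not yet used. For $t\ge0$,
$$e_t(x)=4e_{t-2}(x)-s_t(x),\qquad u_t(x)=4u_{t-2}(x)-c_t(x).\tag{3}$$
For $t\ge1$ we have $s_t(x)+c_t(x)=c_{t-1}(x-1)+c_{t-1}(x+1)$. Together with (2), this gives
$$u_t(x)+e_t(x)=u_{t-1}(x-1)+u_{t-1}(x+1),\qquad t\ge0.\tag{4}$$

**Lemma 1.** *If $e$ and $u$ are nonnegative at all nodes, then $\tau$ is a UI embedding of $\mu$.*

*Proof.* The discrete Tanaka formula gives
$$\mathbb E|S_{\tau\wedge t}-x|=|x|+\sum_{r<t}2^{-r}c_r(x)\le\sum_y|y-x|\mu(y).$$
So every $S_{\tau\wedge t}$ is dominated by $\mu$ in convex order. The stopped walk is therefore UI and converges, which forces $\tau<\infty$ a.s. Since $e\ge0$, the law of $S_\tau$ is at most $\mu$, hence equal to it. ∎

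**Decisions at four special nodes.** The *left leaders* are the heavy and light copies of the path $0,-1,-2,\dots$. The *right leaders* are the copies of $0,1,2,\dots$. Each side has three *slots*, with capacities
$$\begin{aligned}
a_1&=2\mu(-1),& a_2&=4\mu(-2),& a_3&=\max\{4\mu((-\infty,-3]),\ g(-2)\},\\
b_1&=4\mu(2),& b_2&=8\mu(3),& b_3&=\max\{8\mu([4,\infty)),\ 2g(3)\}.
\end{aligned}$$
An *allocation* puts each leader in a slot on its side, so that the total weight in each slot is at most its capacity. A left leader in slot 1 stops at $(1,-1)$, one in slot 2 stops at $(2,-2)$, and one in slot 3 continues through both nodes. Right leaders behave in the same way at $(2,2)$ and $(3,3)$. Thus $e\ge0$ at these four nodes. The weights and the allocation are chosen in Section 2.4.

**The filling rule.** At every other node, examine the particles in turn, heavy ones first, and in lexicographic order within each kind. Stop a particle whenever this keeps $s_t(x)\le4e_{t-2}(x)$. Then:

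- $e_t(x)\ge0$, and $e_t(x)$ is less than the weight of every particle that continues at $(t,x)$;
- if a heavy particle continues while $k$ light ones stop, then $e_t(x)<p-kq$.

No particle stops at $0$ or $1$, and $e=0$ there. By Lemma 1, it remains to ensure that $u\ge0$.

### 2.3. Reduction to the sites $-1$ and $2$

Write $x^+$ for the neighbour of $x$ further from $\frac12$, and $x^-$ for the other neighbour. For $h\geq0$, call $(t,x)$ *$h$-safe* if
$$u_t(x)\ge\min\{3h,\ h+2v\},\qquad v=u_{t-1}(x^+).$$
An $h$-safe node is $h'$-safe for $h'\le h$, and has $u_t(x)\ge h$ if $v\ge0$. Taking convex combinations of $3h$ and $h+2v$ shows that a node is $h$-safe whenever $u_t(x)$ is at least one of
$$2h+v,\qquad \tfrac32(h+v),\qquad \tfrac15(7h+8v).\tag{5}$$

**Lemma 2.** *Let $x\notin\{0,1\}$. Suppose that the filling rule is used at $(t,x)$ and that some particle of weight at most $h$ continues there. If $(t-1,x^-)$ is $h$-safe, so is $(t,x)$.*

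*Proof.* Omit the argument $(t,x)$, and note that $e\le\min\{h,c\}$. If $u_{t-1}(x^-)\ge3h$, then (4) gives $u\ge2h+v$. Otherwise $u_{t-1}(x^-)\ge h+2u_{t-2}(x)=h+\frac12(u+c)$. Then (4) gives $u\ge2h+c-2e+2v\ge h+2v$. ∎

The *core node* at time $t$ is whichever of $(t,0)$, $(t,1)$ has the correct parity. The *border node* is defined likewise from $(t,2)$, $(t,-1)$. Write $U_t,C_t$ for $u,c$ at the core node, and $\bar u_t,\bar c_t,\bar e_t$ for $u,c,e$ at the border node.

For $x\notin\{0,1\}$, let $H_t(x)$ be the largest weight of a particle that continues at time $t$ at $x$ or further out on the same side. Set $H_t(x)=0$ if there is none. For the border node $(t,x)$ put $h_t=H_{t+1}(x^+)$, so that $h_t\le H_t(x)$. Call this node *good* if it is $h_t$-safe.

Let $(I_t)$ be the following statement:

- $u_t\ge0$ everywhere;
- $(t,x)$ is $H_t(x)$-safe for every $x\notin\{-1,0,1,2\}$;
- $\bar u_t\ge h_t$, and the border node is good if $t\ge3$.

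**Lemma 3.** *Assume $(I_r)$ for $0\le r<t$. If $t\le2$, or if the border node at time $t$ is good, then $(I_t)$ holds.*

*Proof.* At the core node, (4) gives $U_t\ge0$.

At the border node only $t\le2$ needs checking, and $h_0=0$. Since $g(-2)\ge2\mu((-\infty,-3])$,
$$2g(-1)=2g(-2)+a_2+4\mu((-\infty,-3])\ge a_2+2a_3.$$
As $\bar c_1\le a_2+a_3$, we get $\bar u_1=2g(-1)-\bar c_1\ge a_3\ge h_1$. In the same way, $4g(2)\ge b_2+2b_3$ gives $\bar u_2\ge h_2$.

At $(2,-2)$ we have $u=4g(-2)-c$ and $H_2(-2)\le c\le a_3$. If $c\le g(-2)$, then $u\ge3c$. If $c\le4\mu((-\infty,-3])$, then
$$u=4g(-3)+8\mu((-\infty,-3])-c\ge2u_1(-3)+c.$$
So the node is $c$-safe. The same computation, with $8g(3)=2u_2(4)+16\mu([4,\infty))$, handles $(3,3)$.

Consider any remaining node, and let $h=H_t(x)$. Suppose first that $c_t(x)=0$. If $h>0$, the particle defining $h$ is at least two sites further out, so its grandparent shows that $H_{t-2}(x)\ge h$. Thus $u_t(x)=4u_{t-2}(x)\ge4h$, and this also holds for $h=0$.

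Suppose next that $c_t(x)>0$. Then $(t-1,x^-)$ is $h$-safe by $(I_{t-1})$. Indeed, if it is a border node, then $t-1\ge3$ and $h=h_{t-1}$; otherwise $H_{t-1}(x^-)\ge h$. Lemma 2 applies. ∎

It is therefore enough to show that the border node at each time $t\ge3$ is good. **In doing so we always assume $(I_r)$ for $r<t$.**

Let $(t,x)$ be this node. If no particle of weight at least $h_t$ continues there, tracing back the particle that defines $h_t$ gives $h_{t-2}\ge h_t$. In that case
$$\bar u_t\ge4h_t-\bar c_t.\tag{6}$$
In particular the node is good when $\bar c_t=0$, and **we may assume $\bar c_t>0$.** By Lemma 2, it is then good whenever the core node at time $t-1$ is $H_t(x)$-safe.

We next record some identities. From (3) and (4),
$$U_t=U_{t-1}+\bar u_{t-1},\qquad C_t=C_{t-1}+\bar c_{t-1},\qquad 4U_{t-2}=U_t+C_t.$$
Put $D_t=C_{t-1}+4\bar u_{t-3}$. Multiplying $U_{t-1}=U_{t-3}+\bar u_{t-3}+\bar u_{t-2}$ by four gives
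$$3U_{t-1}=D_t+4\bar u_{t-2}.\tag{7}$$
Combine this with $4\bar u_{t-2}=\bar u_t+\bar c_t$ and $\bar u_t+\bar e_t=U_{t-1}+v$. We obtain $2\bar u_t=D_t+\bar c_t-3\bar e_t+3v$. By (5),
$$D_t+\bar c_t-3\bar e_t\ge3h\quad\Longrightarrow\quad\text{the border node at time $t$ is $h$-safe.}\tag{8}$$
Also $D_{r+2}-D_r=\bar c_r+3\bar u_{r-1}$, so $D_t\ge\min\{D_3,D_4\}$.

For $t\ge4$, (4) gives $\bar u_{t-3}\ge U_{t-4}-\bar e_{t-3}$. Hence $4\bar u_{t-3}\ge U_{t-1}-\bar u_{t-2}+C_{t-2}-4\bar e_{t-3}$. Substituting in (7) yields
$$U_{t-1}\ge C_{t-2}-2\bar e_{t-3}+\tfrac32\bar u_{t-2}.\tag{9}$$

**Lemma 4.** *The border node at time $t\ge3$ is good under any one of the following conditions.*

(a) *$U_r\ge3p$ for some $0\le r<t$.*

(b) *$\bar e_r=0$ and $2C_{r+1}\ge3p$ for some odd $r$ with $1\le r\le t-2$.*

(c) *$\frac14\le q\le\frac13$, there are two light particles at $(2,0)$, and $\min\{D_3,D_4\}\ge3p$.*

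(d) *$\frac13\le q\le\frac12$ and $\min\{D_3,D_4\}\ge2+q$.*

*Proof.* (a) We have $U_{t-1}\ge U_r$, so the core node at time $t-1$ is $p$-safe.

(b) After time $r$, nothing stops at $-1$ and $e$ vanishes there. For odd $t$ this gives $D_t+\bar c_t-3\bar e_t\ge2C_{t-1}\ge3p$, and (8) applies. For even $t$, (9) and (5) show that the core node at time $t-1$ is $p$-safe.

(c), (d) Put $k=2$ in case (c) and $k=1$ in case (d). Then
$$kq\le p\le(k+1)q,\qquad D_t\ge\max\{5q,\ 3p+(2-k)q\}.$$
Every core particle has a child at the next core node and one at the next border node. So at least $k$ light particles are present at the border node. By (8), that node is $p$-safe if
$$\bar c_t-3\bar e_t\ge(k-2)q.\tag{10}$$
If particles of both kinds continue, the left side is at least $p-2q$. If only heavy particles continue, it is at least $p-3(p-kq)$. Either way (10) holds.

Suppose only light particles continue. Then $\bar e_t<q$, and (8) makes the node $q$-safe. It remains to consider $h_t=p>q$. If $\bar c_t\ge(k+1)q$, then (10) holds. Otherwise $\bar c_t\le kq\le p$, and (6) gives $\bar u_t\ge3p$. ∎

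### 2.4. Choice of the weights and proof of Proposition 1

Write $\alpha=g(-1)$ and $\beta=g(2)$. From the definitions and (7),
$$D_3=1+\bar c_1+4\beta,\qquad D_4=1-3\bar c_1+\bar c_2+8\alpha,\qquad 3U_2=1-3\bar c_1+4\beta+8\alpha.\tag{11}$$
Equation (2) at $0$ and $1$ gives $3g(0)=4+2\alpha+\beta$ and $3g(1)=2+\alpha+2\beta$. Consequently,
$$\begin{aligned}
&\text{(L1)}&& 3(2a_1+a_2+a_3)\ge8+2\beta-2\alpha, &\quad&\text{(R1)}&& 3(2b_1+b_2+b_3)\ge8+4\alpha-4\beta,\\
&\text{(L2)}&& 3a_1+2a_2+3a_3\ge4+\beta, &&\text{(R2)}&& 3b_1+2b_2+3b_3\ge4+2\alpha,\\
&\text{(L3)}&& 4\alpha=4-3a_1+\beta+3g(-2), &&\text{(R3)}&& 8\beta=4-3b_1+2\alpha+6g(3).
\end{aligned}$$
The first row follows from $2\mu((-\infty,-1])=g(0)-\alpha$ and $2\mu([2,\infty))=g(1)-\beta$. The third row is (2) at $-1$ and $2$. The second follows from
$$\begin{aligned}
4+\beta&=2\sum_{x<2}(2-x)\mu(x)=6\mu(-1)+8\mu((-\infty,-2])+g(-2),\\
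4+2\alpha&=4\sum_{x>-1}(x+1)\mu(x)=12\mu(2)+16\mu([3,\infty))+2g(3).
\end{aligned}$$

**Proof of Proposition 1(b).** Here $a_1=b_1=0$, and we take $p=1$. By (L3), $\alpha\ge1$, so (R2) gives $\max\{b_2,b_3\}\ge1$.

Suppose $a_2,a_3<1$. Then (L2) gives $\beta<1$, while (L1) gives $\alpha>1+\beta$. By (R3), the latter implies $\beta>1$, a contradiction. So an allocation exists. It has $\bar e_1=0$ and $C_2=2$, and Lemma 4(b) applies at every $t\ge3$. ∎

**Proof of Proposition 1(a).** Now $a_1<1$. Put $m=\max\{a_2,a_3\}$. In Cases 1–4 we assume $b_1\ge1$ and place both right leaders in slot 1, so that $\bar c_2=0$. Case 5 treats $b_1<1$.

**Case 1: $a_1\le\frac45$ and $m\ge1-a_1$.** Use the weights $a_1$ and $1-a_1$. Put the left leader of weight $a_1$ in slot 1, and the other in slot 2 or 3. Then $\bar e_1=0$ and
$$2C_2=4-2a_1\ge3\max\{a_1,1-a_1\}.$$
Lemma 4(b) applies.

**Case 2: $a_1\le\frac45$ and $m<1-a_1$.** By (L2), $a_1<\frac12$ and $a_2,a_3>\frac12$. Take $p=q=\frac12$, and put the left leaders in slots 2 and 3. Since $g(-2)\ge a_3/2>\frac14$, (L3) gives $\alpha\ge\frac{13}{16}$. By (11), $U_2\ge\frac32$, and Lemma 4(a) applies.

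**Case 3: $a_1>\frac45$ and $m\ge1-\frac45a_1$.** Take $p=\frac45a_1$, so that $p>q>\frac15$. Put the heavy left leader in slot 1 and the light one in slot 2 or 3. Then $\bar e_1=p/4$.

At $(3,-1)$ the single heavy particle stops, leaving $\bar e_3=0$, and at least two light particles continue. Hence $h_3\le q$ and $D_3+\bar c_3\ge1+3q$, so this node is good by (8). Also $C_4\ge1+3q\ge\frac32p$, so Lemma 4(b) covers $t\ge5$.

At $(4,2)$ there are one heavy and two light particles, and no particle is further out. By (9),
$$U_3\ge\tfrac12(1+3q)+\tfrac32\bar u_2.$$
Thus $(3,1)$ is $q$-safe, which suffices if the heavy particle stops. Suppose it continues. By (3) and (4), the last display gives
$$5\bar u_4\ge4+12q+3\bar c_4-8\bar e_4+8v.$$
If a light particle also continues, then $3\bar c_4-8\bar e_4\ge3p-5q$. Otherwise $3\bar c_4-8\bar e_4\ge16q-5p$. Since $q\ge\frac15$, both bounds give $5\bar u_4\ge7p+8v$. The node is $p$-safe by (5).

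**Case 4: $a_1>\frac45$ and $m<1-\frac45a_1$.** By (L2), $a_2,a_3>\frac15$. By (L1), $\alpha\ge1-\frac35a_1>\frac25$. Take $p=\frac45$ and $q=\frac15$. Put the heavy left leader in slot 1 and the light one in slot 3. Then (11) gives $U_2\ge\frac65$ and $D_4\ge\frac{18}5$.

Three light particles reach $(3,-1)$, and $4\bar e_1<\frac45$, so $\bar e_3<q$. Since $(2,-2)$ is $q$-safe, (4) gives $\bar u_3\ge U_2\ge\frac65$. The single heavy particle at $(4,-2)$ stops, because $4e_2(-2)=4a_2>p$. Hence $h_3\le q$, and $(3,-1)$ is good.

At $(4,2)$ there are one heavy and two light particles. If any continues, then $\bar e_4<\frac25$, so $D_4-3\bar e_4\ge3p$ and (8) applies. Finally, $U_4\ge U_2+\bar u_3\ge3p$, so Lemma 4(a) covers $t\ge5$.

**Case 5: $b_1<1$.** By (L3) and (R3),
$$4\alpha>1+\beta,\qquad 8\beta>1+2\alpha,\qquad\text{and hence}\quad\beta>\tfrac15.\tag{12}$$
Let $L=\max_i a_i$. If $L\ge1$, put $\ell=\frac12$. Otherwise let $\ell$ be the minimum of $\frac12$ and the second largest $a_i$, counted with multiplicity. The left leaders can be allocated whenever $1-L\le q\le\ell$. Define $R$ and $\rho$ in the same way from the $b_i$. We need three facts.

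*First, $\rho\ge\frac13$.* Otherwise one $b_i$ is less than $1$ and the other two are less than $\frac13$. Then (R2) gives $\alpha<\frac13$ and (R1) gives $\alpha<\beta$. This contradicts (12).

*Second, $\beta>\frac12-\ell$ and $\ell>\frac14$.* We may assume $\ell<\frac12$. Then (L1) gives $\alpha\ge1+\beta-3\ell$, and (12) yields the first inequality. By (L2), $3+5\ell\ge4+\beta$, which yields the second.

*Third, $L,R\ge1-\min\{\ell,\rho\}$.* By (L2), $L\ge\frac12$, and $3L+5\ell\ge4$ if $\ell<\frac12$. Thus $L+\ell\ge1$, and similarly $R+\rho\ge1$. Next, (L1) and (R1) give
$$2(2a_1+a_2+a_3)+(2b_1+b_2+b_3)\ge8.$$
If $\ell<\frac12$, this implies $4+4\ell+4R\ge8$, so $R\ge1-\ell$. If $\rho<\frac12$, it implies $8L+2+2\rho\ge8$, so $L\ge(3-\rho)/4\ge1-\rho$.

Now choose
$$q=\begin{cases}\min\{\ell,\rho\},&\beta\ge\frac14,\\ \min\{\ell,\rho,\frac13\},&\beta<\frac14.\end{cases}$$
If $\beta<\frac14$, then $\alpha<\frac12$ by (12), so (L3) and (R3) give $a_1,b_1>\frac23$. An allocation therefore exists in both cases. Moreover $q>\frac14$, and $\bar c_2\ge q$ because $b_1<1$.

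*Suppose $a_1\ge p$.* Since $m\ge\ell\ge q$, we can put the heavy left leader in slot 1 and the light one in slot 2 or 3. Then $\bar c_1=q$, and there are two light particles at $(2,0)$. By (11) and (12),
$$D_3=1+q+4\beta,\qquad D_4\ge3-2q+2\beta.$$

- If $q\le\frac13$, then $q=\ell$ or $q=\frac13$, and in either case $\beta>\frac12-q$. Hence $D_3,D_4\ge3p$, and Lemma 4(c) applies.
- If $q>\frac13$, then $\beta\ge\frac14$. Hence $D_3,D_4\ge2+q$, and Lemma 4(d) applies.

*Suppose $a_1<p$.* Take any allocation. It has $p\le\bar c_1\le1$.

- If $q\ge\frac13$, then $\alpha\ge\frac12$ by (L3), and $\beta\ge\frac14$ by (12). By (11), $D_3,D_4\ge2+q$, and Lemma 4(d) applies.
- If $q<\frac13$, then $q=\ell$ and $a_1<L<1$. So $a_1\le\ell$ and $2a_1+a_2+a_3<2$. By (L1), $\alpha>1+\beta>\frac65$. Then (11) gives $3U_2>\frac{42}5>9p$, and Lemma 4(a) applies.

In every case all border nodes at times $t\ge3$ are good. By Lemmas 3 and 1, $\tau$ is a UI embedding of $\mu$. Each of its components with positive weight is then UI, so $\mu$ is a mixture of at most two pure laws. ∎

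## 3. An Azéma–Yor solution with few coin tosses

Write $S^*_t=\max_{r\le t}S_r$ and $\mathcal H_n=\inf\{t:S_t=n\}$. Call a UI embedding of $\mu$ *maximal* if it maximizes $\mathbb P(S^*_\tau\ge n)$ for every $n$, among all randomized UI embeddings of $\mu$.

We use the following result of He et al. (2019, Theorem 2 and the construction preceding it), which is a discrete form of the embedding of Azéma and Yor (1979). Let $\bar x$ be the supremum of the support of $\mu$. There are a maximal embedding $\sigma\le\mathcal H_{\bar x}$ and a nondecreasing function $b_\mu$, the inverse barycenter function, such that
$$b_\mu(n)\le S_\sigma\le b_\mu(n+1)\quad\text{on }\{\mathcal H_n\le\sigma<\mathcal H_{n+1}\},\qquad0\le n<\bar x.\tag{13}$$

**Theorem 2.**

(i) *Every $\mu\in\mathcal M_0(\mathbb Z)$ has a maximal embedding whose only randomization is a random number $N$ of rolls of four-faced dice, where*
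$$\mathbb P(N\ge k)\le(4/5)^{k-2},\qquad k\ge2.$$
*In particular, it uses at most twelve coin tosses on average.*

(ii) *There is $\mu\in\mathcal M_0(\mathbb Z)$ for which no maximal embedding can be realized with a bounded number of coin tosses, or with one initial roll of a die of finite entropy.*

We do not claim that the constants in (i) are optimal.

### 3.1. Proof of Theorem 2

(i) Any centered law $\eta$ on $\{-1\}\cup[4,\infty)$ is pure. Indeed, $\eta(-1)\ge\frac45$, and the law $T\eta$ from Section 2.1 vanishes on $\{-2,-1,0,1\}$. Proposition 1(b) applies to its mirror image. By symmetry, centered laws on $(-\infty,-4]\cup\{1\}$ are also pure.

For $0\le n<\bar x$, let $\nu_n$ be the law of $S_{\sigma\wedge\mathcal H_{n+1}}$ given $\sigma\ge\mathcal H_n$. It has mean $n$ and is carried by $(-\infty,n+1]$. Call level $n$ *narrow* if $b_\mu(n+1)\ge n-3$. If $n$ is not narrow, (13) and the preceding paragraph give a UI embedding of $\nu_n$, started from $n$, without randomization. If $n$ is narrow, Theorem 1 gives one using a single die.

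Define $\tau$ by running these embeddings in succession, starting at level $0$. By uniform integrability, stage $n$ ends no later than $\mathcal H_{n+1}$. If it ends at $n+1<\bar x$, begin the next stage; otherwise stop. (If $\bar x=0$, take $\tau=0$.)

By induction on $n$, the pair $(S,S^*)$ has the same law at $\tau\wedge\mathcal H_n$ as at $\sigma\wedge\mathcal H_n$. Hence $\tau$ is finite, and $(S_\tau,S^*_\tau)$ has the law of $(S_\sigma,S^*_\sigma)$. Each $\tau\wedge\mathcal H_n$ consists of finitely many UI stages and is UI. For $t\le n$ and nonnegative convex $\varphi$, Jensen's inequality gives
$$\mathbb E\varphi(S_{\tau\wedge t})\le\mathbb E\varphi(S_{\tau\wedge\mathcal H_n})=\mathbb E\varphi(S_{\sigma\wedge\mathcal H_n})\le\int\varphi\,d\mu.$$
So $\tau$ is UI and maximal.

If $n$ is narrow and $n+1<\bar x$, then $\nu_{n+1}$ has mean $n+1$ and is carried by $[n-3,n+2]$. Thus $\nu_{n+1}(n+2)\le\frac45$. List the narrow levels as $n_1<n_2<\cdots$. On $\{N\ge k\}$, each of the stages $n_1+1,\dots,n_{k-2}+1$ ends at a new maximum. This has probability at most $(4/5)^{k-2}$. Summing gives $\mathbb EN\le6$.

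(ii) Let $\xi$ be a nonnegative integer-valued random variable of infinite entropy, independent of $S$. Let $\sigma$ be the minimum of $\xi$ and the first time $t$ with $S_t<S_{t-1}$. It has finite mean, so it is UI. Let $\mu$ be the law of $S_\sigma$, and define $g$ from $\mu$ as in Section 2.2.

For any UI embedding of $\mu$ and any $n\ge0$, the expected number of steps from $n$ to $n+1$ is $g(n)/2$. This bounds the probability of reaching $n+1$, with equality exactly when that step is a.s. taken at most once. Equality holds for $\sigma$, and therefore for every maximal $\tau$.

Such a $\tau$ cannot continue after a downward step to a site $n\ge0$, since it could then step from $n$ to $n+1$ a second time. It must also stop at $-1$, by uniform integrability. Consequently
$$\mathbb P(\tau\ge n\mid S_n=n)=2^n\,\mathbb P(S^*_\tau\ge n)=\mathbb P(\xi\ge n).$$
So the time at which $\tau$ stops the path $0,1,2,\dots$ has the law of $\xi$. With at most $k$ tosses, this time could take at most $2^k$ values. With one initial die, its entropy could not exceed that of the die. Both alternatives in (ii) are therefore impossible. ∎

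## 4. Examples

### 4.1. A law that needs four faces

The law $\mu_3$ in (1) gives masses $\frac1{26}(11,8,4,2,1)$ to $-1,0,1,2,3$. It needs four faces, since $m_3=\frac4{13}<\frac13$.

Removing the first two terms in Theorem 1 and normalizing leaves $\frac1{10}(7\delta_{-1}+2\delta_2+\delta_3)$. One application of $T$ gives $\frac15(\delta_{-2}+2\delta_{-1}+2\delta_2)$, which falls under Case 1 with $p=\frac45$. The resulting embedding is:

| Probability of face | Stopping rule |
|---|---|
| $4/13$ | Stop at time $0$. |
| $4/13$ | Stop at time $1$. |
| $4/13$ | Stop on hitting $\{-1,3\}$, or at time $2$ if $S_2=2$. |
| $1/13$ | Stop on hitting $\{-1,3\}$. |

### 4.2. A two-sided geometric law

He et al. (2019, Section 4.2) consider the law with $\mu(0)=\frac1{24}$ and
$$\mu(n)=\left(\tfrac5{12}\right)^2\left(\tfrac7{12}\right)^{n-1},\qquad \mu(-n)=\left(\tfrac{13}{24}\right)^2\left(\tfrac{11}{24}\right)^{n-1},\qquad n\ge1.$$
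Their Markovian embedding tosses a coin at every step.

Here $\lambda_0=\frac3{72}$ and $\lambda_1=\frac{25}{72}$. The normalized remainder has $\beta=\frac{49}{44}$ and
$$(a_1,a_2,a_3)\approx(0.39,\,0.88,\,0.74),\qquad(b_1,b_2,b_3)\approx(0.66,\,0.77,\,1.30).$$
Case 5 applies with $p=q=\frac12$. We may put the left leaders in slots 2 and 3, and both right leaders in slot 3. After one roll of a die with probabilities $\frac1{72}(3,25,22,22)$, every decision is determined by the path.
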